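\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[british]{babel}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem*{ex*}{Example}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[rmk]{Lemma}
\newtheorem{prop}[rmk]{Proposition}
\newtheorem{thm}[rmk]{Theorem}
\newtheorem{cor}[rmk]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[rmk]{Definition}

\numberwithin{equation}{section}

\newcommand{\hodge}{{*}}
\newcommand{\G}{G_2}
\newcommand{\SU}{\mathit{SU}(3)}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\f}{\mathfrak f}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\hook}{\lrcorner\,}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
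\DeclareMathOperator{\rk}{rank}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[$G_2$T-nilmanifolds with non-zero Lee form]
{$\boldsymbol{G_2}$-structures with torsion and\\ non-zero Lee form on
nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The seven-dimensional nilpotent Lie algebras carrying a $G_2$-structure
  with torsion and non-zero Lee form are classified. Apart from nine
  explicit exceptions, they are those that have $b_1\leq 4$ and are not
  almost Abelian. The possible Lee forms are determined up to scale. For
  Riemannian products $N^6\times S^1$, solutions are shown to exist on
  exactly $21$ of the $34$ six-dimensional nilpotent Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}
Heterotic string theory has drawn attention to those $\G$-structures
$\varphi$ that are preserved by a connection whose torsion is a three-form.
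Friedrich and Ivanov~\cite{FI} proved that such a connection exists exactly
when
\begin{equation}\label{g2t}
  d\hodge\varphi=\theta\wedge\hodge\varphi
\end{equation}
for a $1$-form $\theta$, the Lee form. One then speaks of a $\G$-structure
with torsion, or $\G$T-structure. This is the class
$\X_1\oplus\X_3\oplus\X_4$ of Fern\'andez and Gray~\cite{FG}, and $\theta$
is the component in~$\X_4$.

Many of the known compact examples are invariant structures on nilmanifolds
$\Gamma\backslash G$, for which \eqref{g2t} is an equation on the nilpotent
Lie algebra $\g$ of~$G$. When $\theta=0$ the structure is co-calibrated,
and its existence has been examined in
detail~\cite{BFF,dBMR,BGM,BP}, as has that of half-integrable (or
half-flat) $\SU$-structures one dimension lower~\cite{Conti}.

Much less is known when $\theta\neq0$. Chiossi and Swann~\cite{CS} treated
Riemannian products $N^6\times S^1$, with $\varphi=\omega\wedge dt+\psi^+$,
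under the assumption that the $\SU$-structure $(\omega,\psi^\pm)$ of the
nilmanifold $N^6$ is half-integrable, and gave a list of six Lie algebras.
Zohrabi~\cite{Zohrabi} observed that the product construction only needs
$d\psi^-=\frac12\omega^2$, and took examples from~\cite{CS}. One of these
products supports solutions of the heterotic system with
$\theta\neq0$~\cite{II,dBFM}. The torsion classes that occur on almost
Abelian algebras were found by Moreno~\cite{Moreno}. We know of no other
classification results for nilmanifolds with $\theta\neq0$.

Here we remove both hypotheses of~\cite{CS}, the half-integrability and the
splitting. Our main result, Theorem~\ref{main}, is that \emph{a
seven-dimensional nilpotent Lie algebra has a $\G$T-structure with non-zero
Lee form if and only if it has $b_1\leq4$, is not almost Abelian, and is
not one of nine explicit algebras}. No assumption is made on $d\theta$, and
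indeed there is a continuous family of algebras on which $\theta$ is forced
to be a contact form.

In \S\ref{sec:torsion} we rewrite \eqref{g2t} as a linear equation for the
trivector dual to $\varphi$ and extract necessary conditions. In
\S\ref{sec:triples} these are shown to be sufficient, which determines all
Lee forms up to scale, see Theorem~\ref{lee}. It was noticed in~\cite{CS}
that the algebras found there are related by contractions, and we use
contractions in the reverse direction: three vectors that are independent
of their brackets give a degeneration of $\g$ to a graded model, the
equation is solved on the model, and the solution is deformed back to~$\g$.
The classification follows in \S\ref{sec:class}, without recourse to tables
of seven-dimensional algebras.

We return to Riemannian products in \S\ref{sec:products}, and settle the
existence problem for the full system of $\G$T equations set up
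in~\cite{CS}. Exactly $21$ six-dimensional algebras carry solutions with
$\theta\neq0$, see Theorem~\ref{product}. They turn out to be the algebras
on which Sillari and Tomassini~\cite{ST} found almost complex structures
with Nijenhuis tensor of maximal rank. We also show that one of the six
algebras listed in~\cite{CS} has no half-integrable solution, although it
is among the~$21$.

\section{$\G$-structures with torsion and their Lee forms}
\label{sec:torsion}
\noindent All Lie algebras will be real and nilpotent, and $\g$ will always
have dimension~$7$. We write $\g'=\g^2=[\g,\g]$, $\g^{j+1}=[\g,\g^j]$ and
$b_1=\dim\g/\g'$. Subalgebras of codimension one are the same as
hyperplanes containing the derived algebra, and we call them \emph{maximal
ideals}. An algebra is \emph{almost Abelian} if it has an Abelian maximal
ideal. As in~\cite{Salamon}, the symbol $(0,0,12,\dots)$ lists the
differentials of a basis of $1$-forms; the overall sign of the bracket does
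not affect the isomorphism class. We recall that exact forms of top degree
vanish, and that the simply connected group has a lattice exactly when the
structure constants can be chosen rational~\cite{Malcev}.

A $\G$-structure on $\g$ is a three-form $\varphi$ whose metric dual is, in
some orthonormal basis,
\begin{equation}\label{pi}
  \pi=e_{127}+e_{347}+e_{567}+e_{135}-e_{146}-e_{236}-e_{245}
  \in\Lambda^3\g.
\end{equation}
Trivectors having this expression in some basis will be called
\emph{definite}. They form an open set, and each comes from a unique
$\G$-structure. We use two further standard facts, see~\cite{Bryant}.
Firstly, $\alpha\hook\pi$ has rank $6$ for any non-zero $\alpha\in\g^*$.
Secondly, the $2$-forms $F$ with $(F\wedge\alpha)(\pi)=0$ for all $\alpha$
make up the Lie algebra of $\G$. Conjugating into a Cartan subalgebra, the
basis in \eqref{pi} can be chosen so that a given such form is
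\begin{equation}\label{cartan}
  F=f_1e^{12}+f_2e^{34}+f_3e^{56},\qquad f_1+f_2+f_3=0.
\end{equation}

Let $\partial$ be the transpose of $-d$, so that
$\partial(x\wedge y)=[x,y]$ and
\begin{equation}\label{boundary}
  \partial(x\wedge\xi)=(\ad x)\xi-x\wedge\partial\xi,
  \qquad\xi\in\Lambda^2\g.
\end{equation}
Here and below endomorphisms act on multivectors as derivations. Put
$d_\theta=d+\theta\wedge{}$. For any $2$-form $\sigma$ we have
$d(\sigma\wedge\hodge\varphi)=0$, and hence
\begin{equation*}
  \sigma\wedge(\theta\wedge\hodge\varphi-d\hodge\varphi)
  =d_\theta\sigma\wedge\hodge\varphi
  =(d_\theta\sigma)(\pi)\,e^{12\dots7}.
\end{equation*}
This proves

\begin{lemma}\label{linear}
  Equation \eqref{g2t} holds if and only if $\pi$ annihilates
  $d_\theta\Lambda^2\g^*$, that is, if and only if
  \begin{equation}\label{eq}
    \partial\pi=\theta\hook\pi.
  \end{equation}
\end{lemma}

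To any non-zero $\theta\in\g^*$ we attach
\begin{equation*}
  H=\Ker\theta,\qquad F=d\theta,\qquad K=\{k\in\g:k\hook F=0\}.
\end{equation*}
As $F$ is closed, $K$ is a subalgebra and $A=\ad k$ preserves $F$ for each
$k\in K$. Thus
\begin{equation*}
  Q_k(u,v)=F(u,Av)=\theta([u,[v,k]])
\end{equation*}
is a symmetric form on $\g/K$, and
\begin{equation}\label{pf}
  \tfrac12F^2(u,Au,v,Av)=Q_k(u,u)Q_k(v,v)-Q_k(u,v)^2-F(u,v)F(Au,Av).
\end{equation}
A quadratic form is \emph{indefinite} if it takes both signs. Any
two-dimensional space of quadratic forms has an indefinite member, since it
has a non-zero traceless one.

We also fix a vector $X$ with $\theta(X)=1$ in the last term of the lower
central series on which $\theta$ is non-zero. Then $[X,\g]$ lies in an
ideal contained in $H$, so $X\in K$ and $Q_X=0$.

\begin{lemma}\label{rank}
  The map $d_\theta\colon\Lambda^2\g^*\to\Lambda^3\g^*$ has rank $15$ if
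  $F=0$, and is injective if $\rk F\geq4$.
\end{lemma}

\begin{proof}
  We have $d_\theta^2=F\wedge{}$, and the operator
  $d_\theta\iota_X+\iota_Xd_\theta=1+\mathcal L_X$ is invertible by
  nilpotency. If $F=0$ the complex $(\Lambda^\bullet\g^*,d_\theta)$ is
  therefore exact, as was shown by Dixmier~\cite{Dixmier}, and the rank is
  $21-7+1$. If $\rk F\geq4$ and $d_\theta\sigma=0$, then
  $F\wedge\sigma=0$, so $F\wedge\iota_X\sigma=0$, so $\iota_X\sigma=0$.
  Hence $(1+\mathcal L_X)\sigma=0$ and $\sigma=0$.
\end{proof}

\begin{defn}
  A six-dimensional algebra is \emph{thick} if it has $b_1\leq3$ and is not
  almost Abelian.
\end{defn}

The corresponding condition in dimension seven will be
\begin{equation}\label{star}
  b_1(\g)\leq3,\quad\text{and}\quad\dim\m'\geq2
  \text{ for every maximal ideal }\m\subset\g.
\end{equation}

\begin{prop}\label{necessary}
  If $\theta\neq0$ is the Lee form of a $\G$T-structure on $\g$, then one
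  of the following holds:
  \begin{enumerate}
  \item[(a)] $F=0$ and the ideal $H$ is thick;
  \item[(b)] $\rk F=4$, $\g$ satisfies \eqref{star}, and $Q_k$ is
    indefinite for some $k\in K$;
  \item[(c)] $\rk F=6$ and $\g$ satisfies \eqref{star}.
  \end{enumerate}
\end{prop}

\begin{proof}
  Since $\pi$ annihilates $d_\theta^2\alpha=F\wedge\alpha$, we may assume
  \eqref{cartan}, so $F$ has rank $0$, $4$ or $6$. The bivector
  $B=\theta\hook\pi=\partial\pi$ is a non-degenerate element of
  $\Lambda^2H$, and $\partial B=0$.

  Suppose $F=0$, and write $\pi=X\wedge B+\rho$ with $\rho\in\Lambda^3H$.
  By \eqref{boundary} we have $(1-\ad X)B=\partial\rho$, so
  $B=\partial\bigl((1-\ad X)^{-1}\rho\bigr)$ annihilates the closed
  $2$-forms of the Lie algebra $H$. The closed $1$-forms of $H$ are thus
  isotropic for $B$, and $b_1(H)\leq3$. If $\Ker\kappa$ were an Abelian
  maximal ideal of $H$, then $\kappa\wedge\alpha$ would be closed for all
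  $\alpha\in H^*$, giving $\kappa\hook B=0$. So (a) holds.

  Suppose $F\neq0$. As a skew form on $\g^*$, $B$ has radical $\R\theta$,
  and it annihilates the closed $2$-forms of $\g$. The closed $1$-forms and
  $\theta$ span an isotropic subspace, whence $b_1+1\leq4$. Let
  $\m=\Ker\kappa$ be a maximal ideal with $\dim\m'\leq1$. The form
  $\kappa\wedge\alpha$ is closed whenever $\alpha(\m')=0$. As
  $\kappa\wedge F\neq0$, the form $\theta$ is not among these $\alpha$, so
  together with them it spans $\g^*$. Then the closed form $\kappa$ lies in
  the radical $\R\theta$, which is absurd. This proves~\eqref{star}.

  Finally let $F$ have rank $4$, say $F=f(e^{12}-e^{34})$ and
  $K=\lan e_5,e_6,e_7\ran$. Then
  \begin{equation*}
    \pi=e_{567}+\sum_{a=5}^7e_a\wedge\xi_a,\qquad
    \xi_a\wedge\xi_b=2\delta_{ab}\,e_{1234},
  \end{equation*}
  and the projection of \eqref{eq} to $\Lambda^2(\g/K)$ reads
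  $\sum(\ad e_a)\xi_a=\sum\theta(e_a)\xi_a$. Call this bivector $\bar B$.
  Since $X\in K$ the $\theta(e_a)$ are not all zero, so
  \begin{equation}\label{negative}
    F^2(\bar B\wedge\bar B)<0.
  \end{equation}
  Assume no $Q_k$ is indefinite. Then they are all multiples of a single
  one, $Q=F(\cdot,A\,\cdot)$, and $\bar B=A\xi$ for some
  $\xi\in\Lambda^2(\g/K)$. On $(\g/K)/\Ker A$ the form $Q$ is definite,
  whilst $A$ is skew-adjoint and nilpotent. Hence $A^2=0$ on $\g/K$. If
  $\rk A\leq1$ then $\bar B\wedge\bar B=0$. Otherwise $\g/K$ has a basis
  $u,v,Au,Av$, in which
  \begin{equation*}
    \bar B=a(Au\wedge v+u\wedge Av)+b\,Au\wedge Av,\qquad
    \bar B\wedge\bar B=2a^2\,u\wedge Au\wedge v\wedge Av.
  \end{equation*}
  As $F(Au,Av)=0$, formula \eqref{pf} gives
  $F^2(\bar B\wedge\bar B)\geq0$. Both cases contradict~\eqref{negative}.
\end{proof}

\section{Free triples and existence}
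\label{sec:triples}
\noindent Given vectors $x_1,x_2,x_3$ in a Lie algebra, put
\begin{equation}\label{y}
  y_1=[x_2,x_3],\qquad y_2=[x_3,x_1],\qquad y_3=[x_1,x_2].
\end{equation}
We call the triple \emph{free} if the six vectors $x_i,y_i$ are linearly
independent. In $\g$ they then span the kernel of a $1$-form $\theta$,
unique up to scale, and we obtain a matrix
\begin{equation*}
  S_{ij}=\theta([x_i,y_j]),
\end{equation*}
which is traceless by the Jacobi identity. Replacing $x_i$ by
$\sum g_{ij}x_j$ changes $S$ to $(\det g)\,gSg^{-1}$.

\begin{defn}
  A free triple in $\g$, or its matrix $S$, is \emph{admissible} if $S=0$,
  or $\det S\neq0$, or $\tr S^2>0$.
\end{defn}

So a singular admissible matrix is either zero or has eigenvalues $0,\pm a$
with $a$ real and non-zero. For any traceless $S$, let $\f_S$ be the Lie
algebra with basis $x_i,y_i,z$ whose only non-zero brackets are \eqref{y}
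and $[x_i,y_j]=S_{ij}z$. Write $z^*$ for the last element of the dual
basis, set $\hat y_1=y_2\wedge y_3$ and cyclically, and for a $3\times3$
matrix $M$ define
\begin{equation}\label{rhoM}
  B_0=\sum y_i\wedge x_i,\qquad
  \rho_M=x_{123}-\sum M_{ij}\,x_i\wedge\hat y_j.
\end{equation}

\begin{lemma}\label{model}
  If $S$ is admissible, then $\f_S$ has a $\G$T-structure with Lee
  form~$z^*$.
\end{lemma}

\begin{proof}
  We claim that $\pi_M=z\wedge B_0+\rho_M$ is definite whenever $M+M^T$ is
  positive definite. For $M=1$ it is \eqref{pi} in the basis
  $x_1,y_1,x_2,y_2,x_3,y_3,-z$. The substitution $x\mapsto gx$,
  $y\mapsto c\,(g^T)^{-1}y$, $z\mapsto z/c$, with $\det g=1$, produces
  $M=c^2g^Tg$, an arbitrary positive symmetric matrix. Since
  $y_1\wedge B_0=x_2\wedge\hat y_3-x_3\wedge\hat y_2$ and cyclically, a
  further substitution $z\mapsto z+\sum c_iy_i$ adds an arbitrary skew
  matrix to $M$. The claim follows.

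  With $N=M^TS$, formula \eqref{boundary} gives
  \begin{equation*}
    \partial\pi_M=B_0-z\wedge\sum_{\text{cyclic}}(N_{12}-N_{21})\,y_3,
  \end{equation*}
  so \eqref{eq} holds when $N$ is symmetric. We are free to conjugate $S$.
  If it is diagonal, take $M=1$. If it is not diagonalisable over $\R$,
  then it is invertible, and we may assume $S=C\oplus(-2a)$ with $a\neq0$
  and
  \begin{equation*}
    C=\begin{pmatrix}a&b\\-b&a\end{pmatrix}\quad\text{or}\quad
    C=\begin{pmatrix}a&a\\0&a\end{pmatrix}.
  \end{equation*}
  In both cases $M^T=aC^{-1}\oplus(1)$ has positive symmetric part and
  makes $N$ diagonal.
\end{proof}

\begin{prop}\label{deform}
  If an admissible triple and its brackets span $\Ker\theta$, then
  $c\theta$ is the Lee form of a $\G$T-structure on $\g$ whenever $|c|$ is
  large enough.
\end{prop}

\begin{proof}
  Use the basis $\eps x_i,\eps^2y_i,\eps^3X$ to identify $\g$ with the
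  vector space of $\f_S$. Then $\eps^{-3}\theta$ becomes $z^*$, and the
  resulting brackets converge to that of $\f_S$ as $\eps\to0$. We claim
  that the rank of $d_{z^*}$ on $2$-forms is constant for small $\eps$,
  including $\eps=0$.

  If $S\neq0$, then $dz^*$ has rank $2\rk S\geq4$ on $\f_S$. By
  Lemma~\ref{rank} the map is injective at $\eps=0$, and so nearby. If
  $S=0$, then $H$ is preserved by the $\ad x_i$, hence by the $\ad y_i$.
  So $H$ is a maximal ideal, $\theta$ is closed, and the rank is $15$ for
  all~$\eps$.

  The linear spaces of solutions to \eqref{eq} therefore vary continuously
  with $\eps$. At $\eps=0$ there is a definite solution by
  Lemma~\ref{model}, and definiteness is an open condition.
\end{proof}

We must now find free triples, and shall repeatedly use an elementary
observation.

\begin{rmk}\label{prop}
  If $f,g$ are linear maps with $f(u)\wedge g(u)=0$ for all $u$, and
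  $\rk g\geq2$, then $f$ is a multiple of $g$. Indeed $f(u)=c(u)g(u)$ off
  $\Ker g$, and $c(u)=c(u+v)=c(v)$ whenever $g(u),g(v)$ are independent. In
  particular, a $2$-form that vanishes on all pairs on which a non-zero
  $2$-form $F$ vanishes is a multiple of~$F$.
\end{rmk}

Two situations can be handled together.
\begin{enumerate}
\item[(I)] $H$ is a Lie algebra of dimension at least $6$, $F=0$, $K_0=H$,
  and $k\in H$ has $\rk(\ad k)\geq2$.
\item[(II)] $H=\Ker\theta\subset\g$, $F=d\theta$ has rank $4$,
  $K_0=K\cap H$, and $k\in K_0$ has $Q_k$ indefinite.
\end{enumerate}
In (II), $K_0$ is a two-dimensional subalgebra, hence Abelian, and it is
the radical of $F|_H$. In both cases let $A$ be the endomorphism $\ad k$ of
$H$, let $\perp$ refer to $F|_H$, and put
\begin{equation*}
  \V=\{(u,v)\in H\times H:F(u,v)=0\}.
\end{equation*}
Note that $[u,v]\in H$ for $(u,v)\in\V$. The set $\V$ is a vector space, or
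the product of a vector space with the cone over $S^3\times S^3$. So a
polynomial that is not identically zero on $\V$, or on $\V\times K_0$, is
non-zero on a dense subset.

\begin{lemma}\label{generic}
  There are $(u,v)\in\V$ and $k'\in K_0$ such that $k',k,u,v,Au,Av$ are
  independent. In case \textup{(II)} we may also arrange that
  \begin{equation}\label{indef}
    Q_k(u,v)^2>Q_k(u,u)\,Q_k(v,v).
  \end{equation}
\end{lemma}

\begin{proof}
  (I) Nilpotency gives $k\notin AH$, so $A$ induces a nilpotent map of rank
  at least $2$ on $H/\R k$, which has dimension at least $5$. If this map
  has two non-trivial Jordan blocks, let $u,v$ generate them. Otherwise let
  $u$ generate the only one. If its size is at least $4$ take $v=A^2u$. If
  its size is $3$ take $v=Au+w$, where $w$ spans a trivial block. Any $k'$
  outside $\lan k,u,v,Au,Av\ran$ will do.

  (II) Choose $u\in H$ null for $Q_k$ but not in its radical. Then
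  $Au\notin K$, so $u,Au$ are independent modulo $K$ by nilpotency. Hence
  there is $v\in H$ with $F(v,u)=0\neq F(v,Au)$, and \eqref{indef} holds.
  By \eqref{pf} the vectors $u,v,Au,Av$ are independent modulo $K$. Let
  $k,k'$ be a basis of~$K_0$.
\end{proof}

\begin{lemma}\label{key}
  Suppose no triple in $\V\times K_0$ is free. Then either
  \begin{enumerate}
  \item[(i)] $\rk A=2$, and $[u,v]\in AH$ for all $(u,v)\in\V$; or
  \item[(ii)] there is a hyperplane $E\subset H$, not containing $k$, such
    that $[u,v]=0$ for all $u,v\in E$ with $F(u,v)=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a dense set of $(u,v)\in\V$ the six vectors of Lemma~\ref{generic}
  are independent. For such a pair, as $(u,v,k)$ is not free, we have
  \begin{equation*}
    [u,v]=pu+qv+rk+sAu+tAv.
  \end{equation*}
  The vectors $\tilde u=u-tk$, $\tilde v=v+sk$ satisfy
  $[\tilde u,\tilde v]=p\tilde u+q\tilde v+\tilde rk$, where
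  $\tilde r=r+pt-qs$. The exterior product of the triple
  $(\tilde u,\tilde v,k+\delta k')$ with its three brackets is
  \begin{equation*}
    \pm\delta\tilde r\,k'\wedge k\wedge u\wedge v\wedge Au\wedge Av
    +O(\delta^2),
  \end{equation*}
  and it vanishes for all $\delta$. So $\tilde r=0$, and
  $\lan\tilde u,\tilde v\ran$ is a two-dimensional subalgebra. It is
  Abelian by nilpotency, whence $p=q=r=0$. By continuity
  \begin{equation}\label{dependent}
    [u,v]\in AH,\qquad[u,v]\wedge Au\wedge Av=0
    \qquad\text{for all }(u,v)\in\V.
  \end{equation}
  This gives (i) if $\rk A=2$.

  Let $\rk A\geq3$, and let $\Omega$ be the set of $u\in H$ with $Au\neq0$
  and $\dim A(u^\perp)\geq3$. This is the complement of a proper subspace:
  of $(\Ker A)^\perp$ in case (II) with $\rk A=3$, and of $\Ker A$
  otherwise. For $u\in\Omega$, apply Remark~\ref{prop} to the maps
  $u^\perp\to H/\R Au$ induced by $\ad u$ and $A$. We obtain
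  \begin{equation*}
    [u,v]=\kappa(u)Av-\ell_u(v)Au,\qquad v\in u^\perp,
  \end{equation*}
  where $\ell_u$ is linear, and $\kappa\colon\Omega\to\R$ is continuous
  with $\kappa(tu)=t\kappa(u)$ for $t\neq0$. Exchanging $u$ and $v$ shows
  that $\ell_u(v)=\kappa(v)$ if $v\in\Omega\cap u^\perp$ and $Au,Av$ are
  independent.

  A generic plane $\Pi\subset H$ has $\Pi\cap\Ker A=0$ and
  $H=\Pi+\Pi^\perp$. Then $A(\Pi^\perp)\not\subset A\Pi$, because
  $\rk A\geq3$. Moreover $\Pi^\perp$ meets $\Omega$: in case (II) with
  $\rk A=3$, the contrary would mean
  $K_0\subsetneq\Ker A\subset\Pi+K_0$, forcing $\Pi\cap\Ker A\neq0$. So
  there is $u\in\Pi^\perp\cap\Omega$ with $Au\notin A\Pi$, and
  $\kappa=\ell_u$ on $\Pi\cap\Omega$. By continuity
  $\kappa(v+w)=\kappa(v)+\kappa(w)$ whenever all three terms are defined.
  Thus $\kappa$ agrees with a linear form on an open half-space contained
  in $\Omega$. Being odd and continuous, it does so on all of $\Omega$.
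  Therefore
  \begin{equation*}
    [u,v]=\kappa(u)Av-\kappa(v)Au
  \end{equation*}
  on a dense subset of $\V$, hence on $\V$. Putting $u=k$ gives
  $\kappa(k)=1$, and $E=\Ker\kappa$ satisfies~(ii).
\end{proof}

\begin{cor}\label{free}
  A nilpotent Lie algebra $H$ of dimension at least $6$ has a free triple
  if and only if $\dim H'\geq3$ and $H$ is not almost Abelian.
\end{cor}

\begin{proof}
  The conditions are necessary, since an Abelian hyperplane meets the span
  of three independent vectors in at least a plane. Assume they hold. If
  every $\ad k$ had rank at most one, any two exact $2$-forms would be
  proportional by Remark~\ref{prop}, so $\dim H'\leq1$. Hence we are in
  case (I). Alternative (i) of Lemma~\ref{key} would give $\dim H'=2$, and
  (ii) an Abelian maximal ideal.
\end{proof}

In dimension six the Nijenhuis tensor of an almost complex structure has
maximal rank exactly when a basis of $(1,0)$-vectors is a free triple. The
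six-dimensional case of Corollary~\ref{free} is thus equivalent to the
classification of such structures in~\cite{ST}.

The Lee forms can now be described completely, up to scale.

\begin{thm}\label{lee}
  For a non-zero $1$-form $\theta$ on a seven-dimensional nilpotent Lie
  algebra the following are equivalent:
  \begin{enumerate}
  \item[1)] a non-zero multiple of $\theta$ is the Lee form of a
    $\G$T-structure;
  \item[2)] one of the conditions \textup{(a), (b), (c)} of
    Proposition~\textup{\ref{necessary}} holds;
  \item[3)] $\Ker\theta$ is spanned by an admissible triple and its
    brackets.
  \end{enumerate}
\end{thm}

\begin{proof}
  By Propositions \ref{necessary} and \ref{deform} we need only deduce 3)
  from~2).

  (a) By Corollary~\ref{free} the ideal $H$ contains a free triple, and its
  matrix is zero.

  (b) Since $Q_X=0$ we may take $k\in K_0$, so we are in case (II). Suppose
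  (i) of Lemma~\ref{key} holds. By Remark~\ref{prop} the map
  $\Lambda^2H\to\g/AH$ induced by the bracket is $F$ times a fixed vector,
  so $\dim[H,H]\leq3$. If $\alpha\in\g^*$ annihilates $[H,H]$, then
  $d\alpha=\theta\wedge\gamma$ for some $\gamma$. Differentiating gives
  $(F\wedge\gamma)|_H=0$, so $\gamma|_H=0$ and $d\alpha=0$. Hence
  $b_1\geq4$, contradicting~\eqref{star}.

  Suppose (ii) holds. The form $F|_E$ has rank $4$, and by
  Remark~\ref{prop} we have $[u,v]=F(u,v)Z$ on $E$, with $\theta(Z)=-1$.
  The Jacobi identity says that $F\wedge\ad Z$ vanishes on $E$, so
  $[Z,E]=0$. Then $E\oplus\R Z$ is a maximal ideal with one-dimensional
  derived algebra, again contradicting~\eqref{star}.

  Free triples are therefore dense in $\V\times K_0$, and by
  Lemma~\ref{generic} one of them, which we rename $(u,v,k)$, satisfies
  \eqref{indef}. With its brackets it spans $H$, and its matrix
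  \begin{equation*}
    S=\begin{pmatrix}
      Q_k(u,v)&-Q_k(u,u)&*\\ Q_k(v,v)&-Q_k(u,v)&*\\ 0&0&0
    \end{pmatrix}
  \end{equation*}
  has $\tr S^2>0$.

  (c) Now $K=\R X$ must be the centre, and $\g/K$ is thick by \eqref{star}.
  Lift a free triple from $\g/K$. With its brackets it spans the kernel of
  a form in the affine space $\mathcal A=\{\alpha\in\g^*:\alpha(X)=1\}$.
  This space is a single coadjoint orbit, cf.~\cite{MW}. Indeed, for
  $\alpha\in\mathcal A$ the forms $d\alpha$ and $F$ are cohomologous on
  $\g/K$, so $(d\alpha)^3=F^3\neq0$, and every orbit in $\mathcal A$ is
  open. After an automorphism the triple and its brackets therefore span
  $H$. As $F|_H$ is non-degenerate and $F(x_i,x_j)=0$, the matrix
  $S_{ij}=-F(x_i,y_j)$ is invertible.
\end{proof}

\begin{cor}\label{closed}
  There is a $\G$T-structure on $\g$ with closed non-zero Lee form if and
  only if $\g$ has a thick maximal ideal.\qed
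\end{cor}

\section{Seven-dimensional nilpotent Lie algebras}
\label{sec:class}
\noindent In this section a \emph{solution} is a $\G$T-structure with
$\theta\neq0$. By Theorem~\ref{lee} and Corollary~\ref{free} there is none
if $b_1\geq5$ or if $\g$ is almost Abelian, and we exclude these algebras
from now on. If $b_1=4$, there is a free triple and its brackets span
$\g'$. Its matrix is then zero, so a solution exists. In view of
Corollary~\ref{closed}, the following lemma covers all remaining algebras.

\begin{lemma}\label{cases}
  If $b_1\leq3$ and no maximal ideal of $\g$ is thick, then we are in one
  of the following cases:
  \begin{description}
  \item[Case 1] $\g\cong\f_S$ with $S\neq0$;
  \item[Case 2] $b_1=3$ and $\g'$ is central in some maximal ideal;
  \item[Case 3] $b_1=2$ and $\g'$ is Abelian.
  \end{description}
\end{lemma}

\begin{proof}
  Suppose first that $\dim\m'\geq3$ for some maximal ideal $\m$, and hence
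  for a generic one. Such an $\m$ has an Abelian maximal ideal
  $\mathfrak a$. It is unique, since two would meet in a central subspace
  of codimension two in $\m$, forcing $\dim\m'\leq1$. So $\mathfrak a$ is
  preserved by all automorphisms of $\m$, and is an ideal of $\g$. Having
  codimension two, it contains $\g'$. If $b_1=2$ this is Case~3. If
  $b_1=3$, the image in $\g/\g'$ of the centraliser of $\g'$ meets a
  generic plane non-trivially. It thus has dimension at least two, which
  gives Case~2.

  Now suppose $\dim\m'\leq2$ for all $\m$. Assume $b_1=2$, let $U$ be a
  complement to $\g'$, and let $w$ span $[U,U]$. For any basis $x_1,x_2$ of
  $U$ the space $\g^3=[x_1,\g']+[x_2,\g']$ has dimension $4$, so the sum is
  direct. The vector $[x_1,[x_2,w]]=[x_2,[x_1,w]]$ lies in both summands
  and therefore vanishes. By continuity $[U,[U,w]]=0$, so $\g^4=0$ and
  $\dim\g\leq5$, which is false.

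  Hence $b_1=3$. Let $V$ be the space of closed $1$-forms and $W=d\g^*$, of
  dimensions $3$ and $4$. The hypothesis says that
  $W_\alpha=W\cap(\alpha\wedge\g^*)$ has dimension at least $2$ for each
  non-zero $\alpha\in V$. If $\Lambda^2V\not\subset W$, then generic
  $\alpha,\beta\in V$ have $\alpha\wedge\beta\notin W$. So
  $W=W_\alpha\oplus W_\beta$, and $\Ker\alpha\cap\Ker\beta$ is Abelian.
  These subspaces contain $\g'$ and span $\g$, so $\g'$ is central and
  $W\subset\Lambda^2V$, which is too small. Thus $\Lambda^2V\subset W$,
  that is, $\dim\g'/\g^3=3$. Then $\g^3$ is a central line and we are in
  Case~1.
\end{proof}

\subsection*{Case 1}
The span of a free triple in $\f_S$ meets the derived algebra trivially,
because $[\f_S,\f_S']=\R z$. The matrix of any free triple is consequently
a non-zero multiple of a conjugate of $S$, and by Theorem~\ref{lee}
solutions exist exactly when $S$ is admissible. Up to scale and conjugacy
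there are three inadmissible matrices: the nilpotent ones of ranks $1$ and
$2$, and the one with eigenvalues $0,\pm i$. With $e_i=x_i$, $e_4=y_3$,
$e_5=-y_2$, $e_6=y_1$, $e_7=z$, they give the three distinct algebras
\begin{equation*}
  (0,0,0,12,13,23,de^7),\qquad de^7=14,\quad15+24,\quad24+35.
\end{equation*}

\begin{ex*}
  The algebra $(0,0,0,12,13,23,24-35)$ corresponds to the eigenvalues
  $0,\pm1$ and does carry solutions, so existence depends on the real form.
  The invertible $S$ give a continuous family of algebras with solutions,
  on which every non-zero Lee form satisfies
  $\theta\wedge(d\theta)^3\neq0$. Rational $S$ yield compact examples.
\end{ex*}

\subsection*{Case 2}
Let $\g'$ be central in the maximal ideal $\m$. It has codimension two in
$\m$, and $\m$ is not Abelian, so $\m'$ is a line $\R z$. Thus \eqref{star}
fails. Every maximal ideal contains an Abelian hyperplane $\g'\oplus\R x$
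with $x\in\m$, so none is thick. Hence there are no solutions, and it
remains to list these algebras.

Choose $e_1\notin\m$ and put $D=\ad e_1|_\m$. Then $Dz=0$, so $D$ has a
Jordan basis in which $z$ ends a chain. The space $\g'=D\m+\R z$ is spanned
by all but two of the basis vectors. These two, $e_2$ and $e_3$, generate
chains, and by rescaling one not containing $z$ we arrange that
$[e_2,e_3]=z$. The algebra is now determined by the lengths of the two
chains and the position of $z$. If $z$ ends the chain of $e_2$, the lengths
$(5,1)$, $(4,2)$, $(3,3)$ give
\begin{gather*}
  (0,0,0,12,14,15,16+23),\qquad(0,0,0,12,13,14,16+23),\\
  (0,0,0,12,13,14,15+23).
\end{gather*}
For the lengths $(2,4)$, replacing $e_1$ by $e_1+e_3$ detaches $z$ from its
chain. If $z$ forms a chain of its own, the lengths $(4,1)$ and $(3,2)$
give
\begin{equation*}
  (0,0,0,12,14,15,23),\qquad(0,0,0,12,13,23,14),
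\end{equation*}
and the last of these has already appeared in Case~1.

\subsection*{Case 3}
All maximal ideals are now almost Abelian, so \eqref{star} is necessary for
a solution. We show that it is sufficient, and find where it fails.

Let $x_1,x_2$ generate $\g$ and put $w=[x_1,x_2]$. The operators
$s=\ad x_1$ and $t=\ad x_2$ on $\g'$ commute. They generate a commutative
unital algebra $R$, and $r\mapsto rw$ identifies $R$ with $\g'$. The ideal
$R_+$ generated by $L=\lan s,t\ran$ is nilpotent of dimension $4$.
Condition \eqref{star} says that $\dim(as+bt)R\geq2$ whenever
$(a,b)\neq0$.

Suppose this fails. After a change of generators $\dim tR\leq1$, and
$t\neq0$ as $\g$ is not almost Abelian. Then $tR_+=0$ and
$R/tR=\R[s]/(s^4)$, so $1,s,s^2,s^3,t$ is a basis of $R$. Rescaling $x_2$
we have $s^4=0$ or $s^4=t$, and $\g$ is
\begin{equation*}
  (0,0,12,13,14,15,23)\qquad\text{or}\qquad(0,0,12,13,14,15,16+23).
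\end{equation*}

Suppose instead that \eqref{star} holds. Then $L$ is a plane, and
$\ell L\neq0$ for every non-zero $\ell\in L$. We claim that $L+L^2=R_+$. If
not, then $\dim(L+L^2)/L\leq1$, so two independent homogeneous quadratic
polynomials in $s,t$ take their values in $L$. If they are coprime they
generate all cubics, so $L^3\subset L^2$ and $L+L^2=R_+$ after all.
Otherwise they share a linear factor, say $t$, and $tL\subset L$. By
nilpotency $t^2L=0$, and since $t^2\in L$ this forces $t^2=0$. Hence
$ts\neq0$, and the kernel of $t$ on $L$ is $\R t$. But $ts$ lies in this
kernel, so $st$ is a non-zero multiple of $t$. This contradicts the
nilpotency of $s$, and the claim follows.

The linear forms on the plane $R_+/L$ therefore give a two-dimensional
space of quadratic forms on $L$, by evaluation on $\ell^2$. One of them is
indefinite, so there is $\theta\in\g^*$ with $\theta(Lw)=0$ for which
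$\ell\mapsto\theta(\ell^2w)$ is indefinite. Thus $w\in K$ and $Q_w$ is
indefinite. The form $d\theta$ pairs $\lan x_1,x_2\ran$ non-degenerately
with $Lw$ and vanishes on the five-dimensional space $\g'$, so it has
rank~$4$. Condition (b) holds, and a solution exists.

\medbreak
Nine algebras without solutions have been found. The dimensions of the
lower central series distinguish them, except for the three of Case~1 and
the pair $(0,0,0,12,14,15,23)$, $(0,0,0,12,13,14,16+23)$. For this pair the
ideal $\m$ of Case~2 is the centraliser of $\g'$, and $\m'\subset\g^3$ only
in the second. Putting the cases together, we have

\begin{thm}\label{main}
  A real seven-dimensional nilpotent Lie algebra admits a $\G$T-structure
  with non-zero Lee form if and only if it has $b_1\leq4$, is not almost
  Abelian, and is not isomorphic to one of the nine algebras
  \begin{equation*}
    \begin{array}{l@{\qquad}l}
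      (0,0,12,13,14,15,23)&(0,0,12,13,14,15,16+23)\\
      (0,0,0,12,14,15,23)&(0,0,0,12,14,15,16+23)\\
      (0,0,0,12,13,14,15+23)&(0,0,0,12,13,14,16+23)\\
      (0,0,0,12,13,23,14)&(0,0,0,12,13,23,15+24)\\
      (0,0,0,12,13,23,24+35).&
    \end{array}
  \end{equation*}\qed
\end{thm}

\section{Riemannian products}
\label{sec:products}
\noindent Let $\n$ be six-dimensional, with an $\SU$-structure
$(\omega,\psi^\pm)$, and give $\n\oplus\R$ the three-form
$\varphi=\omega\wedge dt+\psi^+$. For $\theta=\beta+\lambda\,dt$,
equation \eqref{g2t} becomes the system of~\cite{CS},
\begin{equation}\label{system}
  d\psi^-=\beta\wedge\psi^-+\tfrac12\lambda\,\omega^2,\qquad
  \omega\wedge d\omega=\tfrac12\beta\wedge\omega^2.
\end{equation}
By Theorem~\ref{main}, $\n\oplus\R$ has a $\G$T-structure with
$\theta\neq0$ exactly when $\n$ is thick; sufficiency is
Corollary~\ref{closed}. The metrics so obtained need not be products, and
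to solve \eqref{system} we have to refine the deformation. We keep the
notation \eqref{rhoM}, with $\rho_1$ corresponding to the identity matrix.

\begin{lemma}\label{pair}
  Let $\beta\in\n^*$ be closed, let $\rho\in\Lambda^3\n$, and put
  $B=\partial\rho-\beta\hook\rho$. Suppose that $B\wedge\rho=0$ and that,
  in some basis, $(B,\rho)$ is sufficiently close to $(B_0,\rho_1)$. Then
  $\n$ carries a solution of \eqref{system} with this $\beta$ and with
  $\lambda\neq0$.
\end{lemma}

\begin{proof}
  The orbit of $\rho_1$ is open, and each of its elements is the real part
  of a complex volume element, for a complex structure depending smoothly
  on it~\cite{Hitchin}. The equation $B\wedge\rho=0$ says that $B$ has type
  $(1,1)$, and $B$ is definite by continuity. So in a suitable basis
  \begin{equation*}
    \rho=e_{135}-e_{146}-e_{236}-e_{245},\qquad
    B=\lambda(e_{12}+e_{34}+e_{56}),\qquad\lambda\neq0.
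  \end{equation*}
  On $\n\oplus\R z$ the trivector $\pi=z\wedge B+\rho$ is then \eqref{pi}
  with $e_7=\lambda z$, a product structure. As $d_\beta^2=0$ we have
  $\partial B=\beta\hook B$, whence
  \begin{equation*}
    \partial\pi=-z\wedge(\beta\hook B)+B+\beta\hook\rho
    =(\beta+\lambda e^7)\hook\pi.\qedhere
  \end{equation*}
\end{proof}

Let $\n$ be thick and choose a free triple $x=(x_i)$. Then $\n=P\oplus Y$,
where $P$ and $Y$ are spanned by the $x_i$ and the $y_i$. Write $x^i,y^i$
for the dual basis, $T_i\colon Y\to Y$ for the $Y$-component of $\ad x_i$,
and put
\begin{equation*}
  c_{ij}=y^i([y_j,x_i])=-y^i(T_iy_j).
\end{equation*}
Since $[x_i,P]\subset Y$, we have $\tr T_i=\tr\ad x_i=0$.

Use the basis $\eps x_i,\eps^2y_i$ to transport the bracket to a fixed
vector space, whose basis we still call $x_i,y_i$. The resulting operator
$\partial_\eps$ depends smoothly on $(\eps,x)$, also at $\eps=0$, and
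\begin{equation*}
  \partial_\eps\rho_1=B_0-\eps\sum T_i\hat y_i+O(\eps^2),\qquad
  \partial_0(\eta\wedge B_0)=0\quad\text{for }\eta\in Y.
\end{equation*}
Take $\rho=\rho_1+\eta\wedge B_0$, $\beta=\sum\beta_ix^i$ and
$B=\partial_\eps\rho-\beta\hook\rho$. From $B_0\wedge\rho_1=0$ and
$(x^i\hook\rho_1)\wedge\rho_1=-2x_{123}\wedge\hat y_i$ we find
\begin{equation*}
  B\wedge\rho=\eta\wedge B_0^2
  +x_{123}\wedge\sum_i(2\beta_i\hat y_i-\eps T_i\hat y_i)
\end{equation*}
up to terms of second order in $(\eps,\eta,\beta)$. The linear part in
$(\eta,\beta)$ is an isomorphism onto
$\Lambda^5=(\Lambda^2P\otimes\Lambda^3Y)\oplus(\Lambda^3P\otimes\Lambda^2Y)$.
By the implicit function theorem, $B\wedge\rho=0$ has a unique small
solution $(\eta,\beta)$, depending smoothly on $(\eps,x)$, for $x$ in any
compact set of free triples and $\eps$ small. Since
$y_j\wedge T_i\hat y_i=(\delta_{ij}\tr T_i+c_{ij})\,y_{123}$, it satisfies
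\begin{equation}\label{beta}
  2\beta_j=\eps\sum_ic_{ij}+O(\eps^2).
\end{equation}

To apply Lemma~\ref{pair} we need $\beta$ to vanish on $\n'$, for some small
$\eps\neq0$. If $b_1=3$ then $\n'=Y$, and this is automatic. If $b_1=2$
then $\n'=Y\oplus\R p$ with $p=\sum p_jx_j$, and we need
$\sum p_j\beta_j=0$. By \eqref{beta}, twice this sum is
$\eps f(x)+O(\eps^2)$, where
\begin{equation*}
  f(x)=\sum_{i,j}p_jc_{ij}.
\end{equation*}

\begin{lemma}\label{sign}
  If $\n$ is thick and $b_1=2$, then $P$ and $p$ can be chosen so that $f$
  takes both signs on a connected set of bases of~$P$.
\end{lemma}

\begin{proof}
  We first find a free triple with $x_3\in\n'$ and $c_{12}\neq0$. The span
  of any free triple meets $\n'$, so free triples form a non-empty Zariski
  open subset of $\n\times\n\times\n'$. Put $A=\ad x_1$ and $w=[x_1,x_2]$.
  For a free triple, $c_{12}=y^1(A^2x_3)$ is non-zero exactly when
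  \begin{equation*}
    x_1,\ x_2,\ w,\ x_3,\ Ax_3,\ A^2x_3
  \end{equation*}
  are independent. This too is a Zariski open condition, so it suffices to
  satisfy it at one point of $\n\times\n\times\n'$. Let $x_1,x_2$ span a
  complement $U$ to $\n'$. The symmetric map $(u,v)\mapsto[u,[v,w]]$ on $U$
  is non-zero, as $\dim\n>5$, so we may assume $A^2w\neq0$. If $A^3w\neq0$
  take $x_3=Aw$. If $A^3w=0$, then $A|_{\n'}$ is not a single Jordan block,
  because $w\notin A\n'$. Its kernel then contains a vector $n$ outside
  $\lan w,Aw,A^2w\ran$, and we take $x_3=w+n$.

  Given the triple, put $p=x_3$. For small $\delta\neq0$ the basis
  $(x_1,x_2,x_3-\delta x_2)$ has $p_2=\delta$ and the same sign of
  $c_{12}$. Rescaling a basis by factors $a_1,a_2,a_3$ multiplies
  $p_jc_{ij}$ by $(a_i/a_j)^2$. With the factors $r,r^{-1},1$ we get
  $f=r^4\delta c_{12}+O(r^2)$ as $r\to\infty$. Both signs thus occur among
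  the bases of $P$ with a given orientation.
\end{proof}

Join two bases at which $f$ has opposite signs by a path, and fix a small
$\eps>0$. The continuous function $\sum p_j\beta_j$ changes sign along the
path, so it has a zero, and there Lemma~\ref{pair} applies.

Of the $34$ six-dimensional nilpotent Lie algebras, $24$ have
$b_1\leq3$~\cite{Salamon}. Three of these are almost Abelian, one for each
partition of $5$ into at most two parts. We have proved

\begin{thm}\label{product}
  Exactly $21$ six-dimensional nilpotent Lie algebras have an
  $\SU$-structure satisfying \eqref{system} with non-zero Lee form. They
  are the algebras with $b_1\leq3$ other than
  \begin{equation*}
    (0,0,12,13,14,15),\qquad(0,0,0,12,14,15),\qquad(0,0,0,12,13,14).
  \end{equation*}
  Each has a solution with $d\beta=0$ and $\lambda\neq0$.\qed
\end{thm}

The half-integrable solutions are those with $\beta=0$ and $d\psi^+=0$.
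The six algebras listed for them in the arXiv version of~\cite{CS} all
appear in Theorem~\ref{product}, but one should be deleted from that
shorter list.

\begin{prop}
  No $\SU$-structure on $(0,0,0,12,23,14-35)$ satisfies $d\psi^+=0$ and
  $d\psi^-=\frac12\lambda\omega^2$ with $\lambda\neq0$.
\end{prop}

\begin{proof}
  Otherwise $\omega$ is orthogonal to all closed $2$-forms, and $\psi^-$ to
  all exact $3$-forms. In the given basis, which need not be orthonormal,
  put $B_{ij}=\lan\omega,e^{ij}\ran$ and $C_{ij}=\lan\psi^-,e^{2ij}\ran$.
  As $e^{2j}$ is closed for $j\leq5$, the space $U=\lan e^1,\dots,e^5\ran$
  is the orthogonal complement of $Je^2$. On
  $U/\R e^2\cong\lan e^2,Je^2\ran^\perp$ the forms $B$ and $C$ are non-zero
  and self-dual, so their Pfaffians are non-zero and have the same sign.
  However $e^{13}$, $e^{14}$, $e^{15}-e^{34}$ are closed, whilst $e^{123}$,
  $e^2\wedge(e^{15}+e^{34})$, $e^2\wedge(e^{14}-e^{35})$ are the
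  differentials of $-e^{15}$, $-e^{45}$, $-e^{26}$. In the basis
  $e^1,e^3,e^4,e^5$ the two Pfaffians are therefore $B_{15}^2$ and
  $-C_{14}^2-C_{15}^2$, a contradiction.
\end{proof}

\end{document}
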